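\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\begin{document}

\begin{center}
\textbf{Sequential regular variation: a short proof of the extended Kendall theorem}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\noindent \textbf{Abstract.} Kendall's theorem detects regular variation from
limits along a sequence. Bingham and Ostaszewski extended it from continuous
functions and intervals to functions with the Baire property and non-meagre
sets, with a conclusion in terms of essential limits. We give a short proof
from first principles, by showing that the norming constants, read as a step
function, vary regularly in the ordinary sense. The same argument shows that,
off a single meagre set, the given function is asymptotic to a regularly
varying one.

\bigskip

\noindent \textbf{Keywords.} Kendall's theorem, regular variation, quasi
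regular variation, Baire property, essential limits, norming constants.

\bigskip

\noindent \textbf{Classification}: 26A03, 26A12.

\bigskip

\bigskip

\textbf{1. Introduction.}

Our subject is \textit{regular variation} in the sense of Karamata, that is,
the relation
\begin{equation}
f(sx)/f(x)\rightarrow s^{\kappa }\qquad (x\rightarrow \infty ,\ \forall s>0)
\tag{$RV$}
\end{equation}
for a positive function $f$ on $\mathbb{R}_{+}:=(0,\infty )$; see the
monograph [BinGT], cited as BGT. The \textit{sequential} theory (BGT \S\ 1.9)
asks when ($RV$) can be recovered from a \textit{Kendall condition}
\begin{equation}
a_{n}f(\lambda x_{n})\rightarrow g(\lambda )\in \mathbb{R}_{+}\qquad
(n\rightarrow \infty ,\ \lambda \in B),  \tag{$KC$}
\end{equation}
in which the \textit{norming constants} $a_{n}>0$ are arbitrary and the test
set $B\subseteq \mathbb{R}_{+}$ may be small.

The theory descends from the theorems of Croft [Cro] and Kingman [Kin] on
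passing from sequential to continuous limits. Kendall [Ken] used these to
treat $f$ continuous and $B$ an interval. Bingham and Ostaszewski [BinO3]
reduced the hypotheses to the Baire property for $f$ and $B$, with $B$
non-meagre; the limit in ($RV$) is then an \textit{essential} one. This is
their main result, Theorem BO below.

Their proof, the only one known to us, follows Kendall in studying the ratio
$f(sx)/f(x)$ for one $s$ at a time. Its essential limit is supplied by a
croftian theorem [BinO3, Prop. 2], which rests on a category version of
Kingman's theorem from [BinO1]. Rules for combining essential limits then
make the limit multiplicative in $s$. As the exceptional set varies with $s$,
the limit comes with no evident regularity, and it is identified as a power
by a separate boundedness argument and Darboux's theorem.

Here we study the norming constants instead. Once a single meagre set has
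been discarded, the step function built from them is seen to satisfy ($RV$)
with an ordinary limit, whose continuity comes with its existence; and $f$
follows this step function. So the croftian theorem, the rules for essential
limits, the boundedness argument and Darboux's theorem all drop out.

Below, a set is \textit{Baire} if it differs from an open set by a meagre
set, a function is \textit{Baire} if preimages of open sets are Baire, and
`quasi all' means all but a meagre set. We assume just two facts (see [Oxt,
Ch. 1, 4]): the Baire sets form a $\sigma $-algebra, and a meagre set
contains no non-empty open interval. The statements and the proof are in
\S\ 2, followed by the sources of the ideas used. Some by-products are
collected in \S\ 3.

\bigskip

\textbf{2. Kendall's theorem: the Baire setting.}

A sequence $\{x_{n}\}$ in $\mathbb{R}_{+}$, not necessarily monotone, is
(\textit{multiplicatively}) \textit{admissible} if
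\[
\limsup x_{n}=\infty ,\qquad \limsup x_{n+1}/x_{n}=1.
\]

\noindent \textbf{Theorem K (Kendall's Theorem} [Ken, Th. 16], cf. BGT Th.
1.9.2\textbf{).} \textit{If }($KC$)\textit{\ holds with }$\{x_{n}\}$
\textit{admissible, }$B$\textit{\ an interval and }$f,g$\textit{\ continuous,
then }($RV$)\textit{\ holds for some }$\kappa \in \mathbb{R}$.

\bigskip

\noindent \textbf{Definition.} Write
$\text{ess-lim}_{x\rightarrow \infty }F(x)=L$ if, for every $\varepsilon >0$,
the inequality $|F(x)-L|<\varepsilon $ holds on quasi all of some half-line
$(X,\infty )$.

\bigskip

\noindent \textbf{Theorem BO} [BinO3, Th. 1]\textbf{.} \textit{If }($KC$)
\textit{holds with }$\{x_{n}\}$\textit{\ admissible, }$B$\textit{\ a
non-meagre Baire set and }$f:\mathbb{R}_{+}\rightarrow \mathbb{R}_{+}$
\textit{Baire, then for some }$\kappa \in \mathbb{R}$
\[
K(s):=\text{ess-lim}_{x\rightarrow \infty }f(sx)/f(x)=s^{\kappa }\qquad
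(\forall s>0).
\]

In particular $K$ is finite, multiplicative, locally bounded and Baire, and
$f$ is \textit{strongly quasi regularly varying} in the language of [BinO3].
We prove this in a more precise form. Define the step function
\[
A(x):=1/a_{\nu (x)},\qquad \text{where }\nu (x):=\min \{n:x_{n}\geq x\}.
\]

\noindent \textbf{Theorem 1.} \textit{Under the hypotheses of Theorem BO
there are }$\kappa \in \mathbb{R}$\textit{\ and }$C>0$\textit{\ such that:}

\noindent (i) $A(sx)/A(x)\rightarrow s^{\kappa }$\textit{\ as }$x\rightarrow
\infty $\textit{, for every }$s>0$\textit{;}

\noindent (ii) $f(x)/A(x)\rightarrow C$\textit{\ as }$x\rightarrow \infty $
\textit{off one meagre set }$Z$\textit{;}

\noindent (iii) $g(\lambda )=C\lambda ^{\kappa }$\textit{\ for quasi all }
$\lambda \in B$.

\bigskip

Theorem BO is immediate: by (i) and (ii), $f(sx)/f(x)\rightarrow s^{\kappa }$
as $x\rightarrow \infty $ off the meagre set $Z\cup s^{-1}Z$.

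Limits in two variables below are joint limits. Thus
`$\Phi (x,v)\rightarrow L$ ($x\rightarrow \infty $, $v\rightarrow u$)' means
that for each $\varepsilon >0$ there are $X$ and $\eta >0$ with
$|\Phi (x,v)-L|<\varepsilon $ whenever $x>X$ and $|v-u|<\eta $ (including
$v=u$). One preparatory observation is needed.

\bigskip

\noindent \textbf{Lemma.} \textit{For Baire functions }$h_{n}:\mathbb{R}
\rightarrow \mathbb{R}$\textit{\ there is a meagre set }$E$\textit{\ such
that, whenever }$t\notin E$\textit{\ and }$h_{n}(t)\rightarrow L\in
\mathbb{R}$,
\[
h_{n}(\tau )\rightarrow L\qquad (n\rightarrow \infty ,\ \tau \rightarrow t,\
\tau \notin E).
\]

\noindent \textbf{Proof.} Each of the countably many sets
\[
S=\{\tau :p<h_{n}(\tau )<q\text{ for all }n\geq N\}\qquad (p,q\in
\mathbb{Q},\ N\in \mathbb{N})
\]
is Baire, so differs from an open set $U_{S}$ by a meagre set. Let $E$ be the
union of these meagre sets. Given rationals $p<L<q$, we have $t\in S$ for
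some $N$. As $t\notin E$, the set $U_{S}$ is a neighbourhood of $t$; and
$U_{S}\setminus E\subseteq S$. $\square $

\bigskip

\noindent \textbf{Proof of Theorem 1.} Take logarithms (which preserve meagre
and Baire sets), writing
\[
h(x):=\log f(e^{x}),\quad H(x):=\log A(e^{x}),\quad \gamma (t):=\log
g(e^{t}),\quad c_{n}:=\log x_{n}.
\]
Then ($KC$) says that $h_{n}(t):=h(c_{n}+t)+\log a_{n}\rightarrow \gamma (t)$
for $t\in \log B$. With $E$ from the Lemma, put
\[
T:=(\log B)\setminus E,\qquad M:=\bigcup\nolimits_{n}(c_{n}+E).
\]
Here $M$ is meagre, while $T$ is Baire and non-meagre, so contains quasi all
of an open interval $I$, of length $\delta >0$ say.

\medskip

\noindent \textit{Step 1: comparing }$h$\textit{\ with }$H$. Let
$n=\nu (e^{x})$ be the first index with $c_{n}\geq x$. As
$x\rightarrow \infty $ we have $n\rightarrow \infty $ and
$0\leq c_{n}-x<c_{n}-c_{n-1}$, so $c_{n}-x\rightarrow 0$ by admissibility.
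Now $h(y)-H(x)=h_{n}(y-c_{n})$, and $y-c_{n}\notin E$ for $y\notin M$. So by
the Lemma, for each $t\in T$,
\begin{equation}
h(y)-H(x)\rightarrow \gamma (t)\qquad (x\rightarrow \infty ,\ y-x\rightarrow
t,\ y\notin M).  \tag{1}
\end{equation}

\noindent \textit{Step 2: the increments of }$H$. Let $|u|<\delta $. Quasi
all $t$ in the non-empty open interval $I\cap (I-u)$ have $t,t+u\in T$; fix
one. For $x>0$ choose $y=y(x)\notin M$ within $1/x$ of $x+t+u$. As
$x\rightarrow \infty $ and $v\rightarrow u$, we have $y-x\rightarrow t+u$ and
$y-(x+v)\rightarrow t$, so (1), used twice, gives
\begin{equation}
H(x+v)-H(x)=[h(y)-H(x)]-[h(y)-H(x+v)]\rightarrow \gamma (t+u)-\gamma (t).
\tag{2}
\end{equation}
In particular the finite limit
\[
k(u):=\lim\nolimits_{x\rightarrow \infty }[H(x+u)-H(x)]
\]
exists for $|u|<\delta $. If $k(u)$ and $k(u^{\prime })$ exist then, adding
successive increments, so does $k(u+u^{\prime })$, and it equals
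$k(u)+k(u^{\prime })$. So $k$ is defined and additive on $\mathbb{R}$. By (2)
with $u=0$, letting $x\rightarrow \infty $ first, $k(v)\rightarrow 0$ as
$v\rightarrow 0$; so $k$ is continuous. With $\kappa :=k(1)$, the equation
$k(u)=\kappa u$ holds for rational $u$ by additivity, and so for all $u$.
This is (i).

\medskip

\noindent \textit{Step 3: back to }$h$. For $t\in T$, take $x=y-t$ in (1). As
$y\rightarrow \infty $ off $M$,
\[
h(y)-H(y)=[h(y)-H(y-t)]+[H(y-t)-H(y)]\rightarrow \gamma (t)-\kappa t.
\]
The left side does not involve $t$, so $\gamma (t)-\kappa t$ has a constant
value $\log C$ on $T$. This gives (ii), with $Z=\exp M$, and (iii).
$\square $

\bigskip

\noindent \textbf{Remarks. 1} (\textit{Sources of the Lemma}). The Lemma is a
form, for Baire functions, of Osgood's classical theorem on points of uniform
convergence [Osg], and we claim no novelty for it. Its proof is the usual one
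that a Baire function is continuous off a meagre set [Oxt, Th. 8.1], applied
to sets of the kind used in category proofs of Croft's theorem (see e.g.
[Smy, \S\ 2]). This mode of convergence appears in regular variation, as
uniformity near a point, in [BinO2, \S\ 5].

\noindent \textbf{2} (\textit{Sources of the main argument}). The
first-passage index comes from the classical treatment of monotone $f$ [Fel,
VIII.8]. The difference $\gamma (t+u)-\gamma (t)$ is Kendall's quotient
$g(s\lambda )/g(\lambda )$, used also in [BinO3]. Comparing two values
through a common good point, as in (2), is familiar from proofs of the
uniform convergence theorem (BGT \S\ 1.2), and regular variation of norming
constants is a standard theme in probabilistic limit theory. The
simplification lies in the order of deduction: in [BinO3, \S\ 7] the
behaviour of $a_{n}$ is derived from that of $f$, whereas here it comes
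first.

\bigskip

\textbf{3. Complements.}

We keep the notation of the proof above.

\medskip

\noindent 3.1 \textit{The exceptional set.} Suppose $f$ is continuous. For
fixed $x$, an inequality $|h(y)-H(x)-\gamma (t)|\leq \varepsilon $ that holds
for all $y\notin M$ in an open interval then holds throughout that interval.
So (1) holds without the restriction $y\notin M$, and Step 3 gives (ii) with
$Z$ empty. This proves Theorem K, with no condition of continuity on $g$ and
with $B$ any non-meagre Baire set.

For general Baire $f$ an exceptional set is unavoidable. Let $f=2$ on
$\mathbb{N}$ and $f=1$ elsewhere. Then ($KC$) holds with $x_{n}=n$,
$a_{n}=1$, $g\equiv 1$ and $B$ the positive irrationals, but
$f(\sqrt{2}\,x)/f(x)$ takes both the values $1$ and $1/2$ for arbitrarily
large $x$.

\medskip

\noindent 3.2 \textit{The norming sequence.} If $\{x_{n}\}$ is not strictly
increasing, $A$ uses only some of the $a_{n}$. Provided
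$x_{n}\rightarrow \infty $, it still describes them all. Indeed, quasi all
$t\in T$ have $c_{n}+t\notin M$ for every $n$, and for such $t$, by (1),
\[
H(c_{n})+\log a_{n}=h_{n}(t)-[h(c_{n}+t)-H(c_{n})]\rightarrow 0.
\]
So with the slowly varying function $\ell (x):=CA(x)/x^{\kappa }$,
\[
f(x)\sim x^{\kappa }\ell (x)\quad (x\notin Z),\qquad a_{n}\sim
Cx_{n}^{-\kappa }/\ell (x_{n}).
\]
For this and (iii), compare [BinO3, Th. 6I], where $B$ is quasi all of an
interval.

\medskip

\noindent 3.3 \textit{Thinning.} Smaller test sets are discussed in [BinO3,
\S\ 9.5]. Note that $E$ is constructed from $f$, $\{x_{n}\}$ and $\{a_{n}\}$
alone. For (i) and (ii) it is enough that $h_{n}$ have finite limits at three
distinct points $t_{0},t_{1},t_{2}$ \textit{outside} $E$ with
$(t_{1}-t_{0})/(t_{2}-t_{0})$ irrational. For then (1) holds at these points,
so (2) holds for $u=t_{i}-t_{j}$, and $k$ exists on the dense group $G$
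generated by these differences. Given $u\in \mathbb{R}$ and $\varepsilon >0$,
the case $t_{i}=t_{j}$ of (2) provides $u^{\prime }\in G$ with
$|H(x+u)-H(x+u^{\prime })|<\varepsilon $ for all large $x$. The upper and
lower limits of $H(x+u)-H(x)$ thus lie within $\varepsilon $ of
$k(u^{\prime })$. So $k(u)$ exists for every $u$, and the rest of the proof
is unchanged.

\bigskip

\noindent \textbf{References}

\noindent [BinGT] N. H. Bingham, C. M. Goldie and J. L. Teugels,
\textsl{Regular variation}. 2nd ed., Cambridge University Press, 1989.

\noindent [BinO1] N. H. Bingham and A. J. Ostaszewski, Kingman, category and
combinatorics. \textsl{Probability and Mathematical Genetics}, London Math.
Soc. Lecture Notes \textbf{378}, Cambridge University Press, 2010, 135--168
(arXiv:1003.4673).

\noindent [BinO2] N. H. Bingham and A. J. Ostaszewski, Beurling moving
averages and approximate homomorphisms. \textsl{Indag. Math.} \textbf{27}
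(2016), 601--633 (numbering as in arXiv:1407.4093).

\noindent [BinO3] N. H. Bingham and A. J. Ostaszewski, Sequential regular
variation: extensions of Kendall's theorem. \textsl{Quart. J. Math.}
\textbf{71} (2020), 1171--1200 (cited from arXiv:1901.07060).

\noindent [Cro] H. T. Croft, A question of limits. \textsl{Eureka}
\textbf{20} (1957), 11--13.

\noindent [Fel] W. Feller, \textsl{An introduction to probability theory and
its applications}, Vol. II. 2nd ed., Wiley, 1971.

\noindent [Ken] D. G. Kendall, Delphic semi-groups, infinitely divisible
regenerative phenomena, and the arithmetic of $p$-functions. \textsl{Z.
Wahrscheinlichkeitstheorie verw. Geb.} \textbf{9} (1968), 163--195.

\noindent [Kin] J. F. C. Kingman, A note on limits of continuous functions.
\textsl{Quart. J. Math. Oxford} (2) \textbf{15} (1964), 279--282.

\noindent [Osg] W. F. Osgood, Non-uniform convergence and the integration of
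series term by term. \textsl{Amer. J. Math.} \textbf{19} (1897), 155--190.

\noindent [Oxt] J. C. Oxtoby, \textsl{Measure and category}. 2nd ed.,
Graduate Texts in Math. \textbf{2}, Springer, 1980.

\noindent [Smy] S. Smyrli, Variations and extensions of Croft's problem.
arXiv:2511.17539.

\end{document}
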